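\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Fla}{{\mathcal F\ell}_{G}}
\newcommand{\af}{{\rm aff}}
\newcommand{\e}{\mathrm{e}}
\DeclareMathOperator{\he}{ht}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\coh}{H}
\DeclareMathOperator{\QH}{QH}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ev}{ev}

\begin{document}

\title[Affine quantum Chevalley operators]{A short proof of the Mare--Mihalcea theorem on affine quantum Chevalley operators}
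\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14N35; Secondary 14M15, 17B67, 37K10}

\begin{abstract}
Let $\Fla$ be the affine flag manifold of a simple group $G$. Mare and Mihalcea defined quantum Chevalley operators on $\coh^*(\Fla)$, and proved the commutativity and invariance properties needed to construct an affine quantum cohomology ring of $G/B$. We give a short proof of their theorem, over $\Z$ and uniformly in all Lie types. Each coefficient of a commutator is written as a telescoping sum over the factorizations of one Weyl group element into two reflections, and a boundary term can survive only in an imaginary degree. We also deduce their presentation of the ring by the integrals of motion of the dual periodic Toda lattice, obtaining the existence of these integrals along the way.
\end{abstract}
\maketitle

\section{Introduction}

Let $G$ be a complex simple group, assumed simply connected, with a Borel subgroup $B$ and a maximal torus $T\subset B$. Its affine flag manifold is $\Fla=\cG/\cB$, where $\cG=\C^*\ltimes G(\C[t,t^{-1}])$ and $\cB$ is the Iwahori subgroup. By work of Givental and Kim \cite{GK,Kim}, the quantum cohomology of $G/B$ is governed by the open Toda lattice. Guest and Otofuji \cite{GO} and Mare \cite{Ma04} showed, in several classical types, that a well behaved quantum product for $\Fla$ would be governed by the periodic lattice. Such products were constructed in all types by Mare and Mihalcea \cite{MM}. Their construction rests on a theorem about $n+1$ operators defined by curve neighborhoods, where $n$ is the rank of $G$. The purpose of this paper is to give a simpler proof of that theorem.

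\subsection{Statement of results}
We keep the notation of \cite{MM}. The Schubert classes of $G/B$ are $\sigma_w$ ($w\in W$). Those of $\Fla$ are $\varepsilon_w$ ($w\in W_\af$), and they are dual to the classes of the Schubert varieties $X(w)$. We abbreviate $\sigma_i=\sigma_{s_i}$ and $\varepsilon_i=\varepsilon_{s_i}$. Cohomology has integer coefficients unless others are indicated. Let $\alpha_0^\vee,\ldots,\alpha_n^\vee$ be the simple affine coroots and $\lambda_0,\ldots,\lambda_n$ the dual basis. If $\theta$ is the highest root, write
\[ \theta^\vee=m_1\alpha_1^\vee+\cdots+m_n\alpha_n^\vee,\qquad c=\alpha_0^\vee+\theta^\vee . \]
A degree $d=\sum d_i\alpha_i^\vee\in\coh_2(\Fla)$ is {\em effective} if all $d_i\ge0$. We put $\he(d)=\sum d_i$ and $q^d=\prod q_i^{d_i}$, and grade $\coh^*(\Fla)\otimes\Z[q]$ by $\deg\varepsilon_w=\ell(w)$ and $\deg q_i=2$.

The {\em curve neighborhood} $\Theta_d(w)$ is swept out by the rational curves of degree $d$ which meet $X(w)$; see \S\ref{s:rule}. For $0\le i\le n$, the {\em affine quantum Chevalley operator} is the $\Z[q]$-linear map
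\begin{equation}\label{E:def}
\Lambda_i(\varepsilon_u)=\varepsilon_i\cdot\varepsilon_u+\sum_{d,w}\langle\lambda_i,d\rangle\Bigl(\int_{\Fla}\varepsilon_u\cap[\Theta_d(w)]\Bigr)q^d\varepsilon_w ,
\end{equation}
where $d\ne0$ is effective and $\ell(w)+2\he(d)=\ell(u)+1$. Two subrings of $\coh^*(\Fla)$ enter the statement. The subring $\coh^\#(\Fla)$ is generated by $\varepsilon_0,\ldots,\varepsilon_n$. The subring $\coh^*_\af(G/B)$ is the image of the map $\e_1^*:\coh^*(G/B)\to\coh^*(\Fla)$ given by evaluating loops at $t=1$.

\begin{thm}[{\cite[Theorem 1.1]{MM}}]\label{T:main}
The following hold on $\coh^*(\Fla)\otimes\Z[q]$.
\begin{itemize}
\item[(a)] $\Lambda_i\Lambda_j\equiv\Lambda_j\Lambda_i$ modulo $q^c$, for $0\le i,j\le n$.
\item[(b)] The operators $\Lambda_i-m_i\Lambda_0$, $1\le i\le n$, commute pairwise.
\item[(c)] $\coh^\#(\Fla)\otimes\Z[q]$ is stable under $\Lambda_i$, for $0\le i\le n$.
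\item[(d)] $\coh^*_\af(G/B)\otimes\Z[q]$ is stable under $\Lambda_i-m_i\Lambda_0$, for $1\le i\le n$.
\end{itemize}
\end{thm}

The difficult part is commutativity. The only earlier proof we know, in \cite[\S8]{MM}, extends Mare's argument for finite Weyl groups \cite{Ma05}. It develops an inductive description of the roots with $\ell(s_\alpha)=2\he(\alpha^\vee)-1$, builds a bijection between two sets of pairs of roots, and then treats several types of quantum Bruhat chains separately. For finite Weyl groups there is also the approach of Brenti, Fomin and Postnikov \cite{BFP}. They reduce Yang--Baxter relations to dihedral subgroups, check them with matrices in types $A_2$, $B_2$ and $G_2$, and pass to a limit.

Our argument also takes place in rank two, but it neither describes the roots nor lists the chains. We sum over the factorizations $u^{-1}v=s_\alpha s_\beta$, whether or not they are chains from $u$ to $v$. The indicator function of the chains is the average of two signs, and the classical Hurwitz move $s_\alpha s_\beta=s_\beta\,(s_\beta s_\alpha s_\beta)$ converts one sign into the other. The sum therefore telescopes. This is done in \S\ref{s:comm}.

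For part (d), the proof in \cite[\S\S3--4]{MM} constructs a homomorphism between nil-Coxeter rings and shows that it is compatible with $\e_1^*$. We observe instead that (c) and (d) are two cases of one application of the Leibniz rule. No result of \cite{MM} is assumed; the standard facts we use are listed in \S\ref{s:prel}.

The proof of Theorem \ref{T:main} is complete at the end of \S\ref{s:comm}. In \S\ref{s:toda} we add a short derivation of its main consequences.

\begin{thm}[{\cite[Corollary 1.2 and Theorem 1.3]{MM}}]\label{T:toda}
The module $\QH^*_\af(G/B)=\coh^*(G/B)\otimes\Q[q]$ is a commutative, associative, graded $\Q[q]$-algebra, in which multiplication by $\sigma_i$ corresponds under $\e_1^*$ to $\Lambda_i-m_i\Lambda_0$. Modulo $q_0$ it is $\QH^*(G/B)$. The assignment $x_i\mapsto\sigma_i$ identifies it with the quotient of $\Q[q][x_1,\ldots,x_n]$ by the integrals of motion of the dual periodic Toda lattice.
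\end{thm}

The derivation in \cite[\S\S9--11]{MM} uses a Frobenius pairing, flat sections of the Givental connection, and the integrability theorems of Goodman--Wallach \cite{GW}, Etingof \cite{Et} and Mare \cite{Ma16}. None of these is needed here.

\section{Preliminaries}\label{s:prel}

This section collects the standard material used later. Our general reference is \cite{Ku}.

\subsection{Affine roots}
By a {\em root} we mean a real affine root, and $\sgn(\alpha)=\pm1$ records whether $\alpha$ is positive or negative. A root and its coroot have the same sign, and $(w\alpha)^\vee=w\alpha^\vee$. For $\alpha>0$ we have $\ell(ws_\alpha)>\ell(w)$ if and only if $w\alpha>0$. Every positive coroot has the form
\begin{equation}\label{E:coroot}
\gamma^\vee+Nc,\qquad \gamma\text{ a root of }G,\quad N\in\Z_{\ge0}.
\end{equation}
Let $Q^\vee=\bigoplus\Z\alpha_i^\vee$, and let $P=\bigoplus\Z\lambda_i$ be the dual lattice. The sublattice $P_0=\{\lambda\in P:\langle\lambda,c\rangle=0\}$ has the basis
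\[ \mu_i=\lambda_i-m_i\lambda_0,\qquad 1\le i\le n . \]
By pairing with $Q^\vee$, each root $\alpha$ defines a nonzero element of $P_0$, again written $\alpha$. Then $s_\alpha\lambda=\lambda-\langle\lambda,\alpha^\vee\rangle\alpha$ for $\lambda\in P$.

The following well known bound (cf.~\cite[\S4]{BFP}) is all we need about lengths of reflections.

\begin{lemma}\label{L:length}
If $\alpha>0$ then $\ell(s_\alpha)\le2\he(\alpha^\vee)-1$.
\end{lemma}

\begin{proof}
This is clear for simple $\alpha$. Otherwise choose $i$ with $s_\alpha\alpha_i<0$, so that $\langle\alpha_i,\alpha^\vee\rangle\ge1$. The root $\beta=s_i\alpha$ is positive, $\he(\beta^\vee)\le\he(\alpha^\vee)-1$, and $\ell(s_\alpha)\le\ell(s_\beta)+2$. Now use induction.
\end{proof}

\subsection{The affine flag manifold}
The torus $\cT=\C^*\times T$ has one fixed point $e_w$ in each Schubert cell. Its irreducible stable curves are the translates of the orbits of $e_1$ under the root subgroups $\SL_2$. Such a curve contains exactly two fixed points $e_w$ and $e_{ws_\alpha}$, with $\alpha>0$, and every such pair occurs \cite[Proposition 12.1.7]{Ku}. We identify $\coh^2(\Fla)=P$ by $\varepsilon_i=\lambda_i$, and dually $\coh_2(\Fla)=Q^\vee$. The curve joining $e_w$ and $e_{ws_\alpha}$ then has degree $\alpha^\vee$.

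The next facts are from \cite{KK} and \cite[Ch.~11]{Ku}. The Chevalley formula reads
\begin{equation}\label{E:chev}
\lambda\cdot\varepsilon_w=\sum_{\alpha>0,\ \ell(ws_\alpha)=\ell(w)+1}\langle\lambda,\alpha^\vee\rangle\,\varepsilon_{ws_\alpha},\qquad\lambda\in P .
\end{equation}
For $0\le j\le n$, the divided difference $D_j$ sends $\varepsilon_w$ to $\varepsilon_{ws_j}$ if $\ell(ws_j)<\ell(w)$, and to $0$ otherwise. It obeys the Leibniz rule
\begin{equation}\label{E:leib}
D_j(\lambda\cdot\xi)=(s_j\lambda)\cdot D_j(\xi)+\langle\lambda,\alpha_j^\vee\rangle\,\xi,\qquad\lambda\in P .
\end{equation}
A product $D_{j_1}\cdots D_{j_r}$ vanishes unless the word $w=s_{j_1}\cdots s_{j_r}$ is reduced. In that case it depends only on $w$ and is written $D_w$. Thus $D_w(\varepsilon_u)$ equals $\varepsilon_{uw^{-1}}$ if $\ell(uw^{-1})=\ell(u)-\ell(w)$, and $0$ otherwise.

\subsection{The homomorphism $\e_1^*$}
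The spaces $\cG/\cT=G(\C[t,t^{-1}])/T$ and $G/T$ fibre over $\Fla$ and $G/B$ with contractible fibres. Evaluation at $t=1$ and the inclusion $\iota$ of constant loops therefore induce ring homomorphisms $\e_1^*$ and $\iota^*$ between $\coh^*(G/B)$ and $\coh^*(\Fla)$. They satisfy
\begin{equation}\label{E:eval}
\iota^*\e_1^*=\mathrm{id},\qquad \e_1^*(\sigma_i)=\mu_i .
\end{equation}
The second identity is due to Mare \cite{Ma04}. To see it, recall that $\sigma_i$ is the Chern class of the homogeneous line bundle of the fundamental weight $\omega_i$. Its pullback is the homogeneous line bundle of the same character, extended trivially to $\C^*$. This bundle has degree $\delta_{ij}$ on $X(s_j)$ for $j\ge1$, and degree $\langle\omega_i,-\theta^\vee\rangle=-m_i$ on $X(s_0)$.

Finally, by Borel's theorem the map $\Q[\omega_1,\ldots,\omega_n]\to\coh^*(G/B;\Q)$, $\omega_i\mapsto\sigma_i$, is surjective. Its kernel is generated by the fundamental homogeneous $W$-invariants $f_1,\ldots,f_n$.

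\section{Curve neighborhoods and the Chevalley operators}\label{s:rule}

In this section we evaluate the integrals in \eqref{E:def}. We use the fixed point argument of Fulton and Woodward \cite{FW}, as do \cite{BM} and \cite[\S\S5--6]{MM}, but only a dimension bound is required.

For $z\ge w$, consider the projective scheme $\overline{\mathcal M}_{0,2}(X(z),d)$ of stable maps \cite{FP}, with its evaluation maps $\ev_1,\ev_2$. By definition $\Theta_d(w)$ is the union over $z$ of the sets $\ev_2(\ev_1^{-1}X(w))$, with the reduced structure. These sets are closed and $\cB$-stable, so $\Theta_d(w)$ is a union of Schubert varieties. For $\lambda\in P$ put $\Lambda_\lambda=\sum_i\langle\lambda,\alpha_i^\vee\rangle\Lambda_i$; in particular $\Lambda_{\mu_i}=\Lambda_i-m_i\Lambda_0$.

\begin{prop}\label{P:rule}
Each $\Theta_d(w)$ is a finite union of Schubert varieties, and
\begin{equation}\label{E:rule}
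\Lambda_\lambda(\varepsilon_u)=\lambda\cdot\varepsilon_u+\sum_{\substack{\alpha>0\\ \ell(us_\alpha)=\ell(u)+1-2\he(\alpha^\vee)}}\langle\lambda,\alpha^\vee\rangle\,q^{\alpha^\vee}\varepsilon_{us_\alpha}.
\end{equation}
\end{prop}

\begin{proof}
Let $d\neq 0$ and $e_y\in\Theta_d(w)$. For some $z$, the projective $\cT$-scheme $\ev_1^{-1}X(w)\cap\ev_2^{-1}(e_y)$ is nonempty, so it contains a $\cT$-fixed stable map. The image of this map is a connected union of $\cT$-stable curves, and the first marked point goes to a fixed point $e_x$ with $x\le w$. Follow a path from $e_x$ to $e_y$ which uses no curve twice. We obtain $y=xs_{\beta_1}\cdots s_{\beta_r}$, where $\beta_j>0$ and $d-\sum\beta_j^\vee$ is effective. By Lemma \ref{L:length},
\[ \ell(y)\le\ell(x)+\sum_{j=1}^r\bigl(2\he(\beta_j^\vee)-1\bigr)\le\ell(w)+2\he(d)-1 . \]
This proves finiteness. Equality throughout forces $r=1$, $x=w$ and $d=\beta_1^\vee$.

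Now let $\ell(u)=\ell(w)+2\he(d)-1$. Since $\dim\Theta_d(w)\le\ell(u)$, the integral in \eqref{E:def} is $1$ if $e_u\in\Theta_d(w)$, and $0$ otherwise. In the first case we have just seen that $u=ws_\alpha$ and $d=\alpha^\vee$ for some $\alpha>0$. Conversely, for such $u$ and $d$ the stable curve from $e_w$ to $e_u$ shows that $e_u\in\Theta_d(w)$.
\end{proof}

A root occurring in \eqref{E:rule} has $\ell(s_\alpha)\ge\ell(u)-\ell(us_\alpha)=2\he(\alpha^\vee)-1$. By Lemma \ref{L:length} we may therefore rewrite the formula as
\begin{equation}\label{E:bgg}
\Lambda_\lambda=\lambda+\sum_{\alpha>0,\ \ell(s_\alpha)=2\he(\alpha^\vee)-1}\langle\lambda,\alpha^\vee\rangle\,q^{\alpha^\vee}D_{s_\alpha}.
\end{equation}

\section{Two invariant submodules: proof of Theorem \ref{T:main} (c) and (d)}

Let $L$ be either $P$ or $P_0$, and let $R(L)\subset\coh^*(\Fla)$ be the subring generated by $L$. Since $s_jL=L$ and $D_j(1)=0$, the rule \eqref{E:leib} and induction on degree show that $R(L)$ is stable under every $D_j$. By \eqref{E:bgg}, $R(L)\otimes\Z[q]$ is stable under $\Lambda_\lambda$ for all $\lambda\in L$. For $L=P$ this is (c).

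For $L=P_0$ it gives (d), because $\coh^*_\af(G/B)$ consists exactly of the integral classes with a nonzero multiple in $R(P_0)$. Indeed, every class in $\coh^*_\af(G/B)$ has this property, by Borel's theorem and \eqref{E:eval}. Conversely, suppose that $N\xi\in R(P_0)$ with $N\ne0$. By \eqref{E:eval}, $\e_1^*\iota^*$ is the identity on $R(P_0)$, so $N(\xi-\e_1^*\iota^*\xi)=0$. As $\coh^*(\Fla)$ is torsion free, $\xi=\e_1^*\iota^*\xi$. \qed

\section{Commutativity: proof of Theorem \ref{T:main} (a) and (b)}\label{s:comm}

Our aim is the following statement, which contains both (a) and (b).

\begin{thm}\label{T:comm}
Let $\lambda,\mu\in P$. The only monomials in $q$ which can occur in $[\Lambda_\mu,\Lambda_\lambda]$ are the positive powers of $q^c$. If $\lambda,\mu\in P_0$, the commutator is zero.
\end{thm}

\subsection{Quantum Bruhat chains}
For $\alpha>0$, put $\chi(w,\alpha)=0$ if $w\alpha>0$, and $\chi(w,\alpha)=1$ if $w\alpha<0$. Lemma \ref{L:length} implies
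\begin{equation}\label{E:step}
\ell(ws_\alpha)-\ell(w)+2\chi(w,\alpha)\he(\alpha^\vee)\ge1 .
\end{equation}
When equality holds we call $w\to ws_\alpha$ a {\em cover} of degree $\chi(w,\alpha)\alpha^\vee$. This way of viewing the quantum Bruhat graph comes from \cite[\S4]{BFP}. Formulas \eqref{E:chev} and \eqref{E:rule} say that
\[ \Lambda_\lambda(\varepsilon_w)=\sum_{\text{covers }w\to ws_\alpha}\langle\lambda,\alpha^\vee\rangle\,q^{\chi(w,\alpha)\alpha^\vee}\varepsilon_{ws_\alpha}. \]

Fix $u,v\in W_\af$ and an effective degree $d$, and let $C$ be the coefficient of $q^d\varepsilon_v$ in $[\Lambda_\mu,\Lambda_\lambda](\varepsilon_u)$. Since the operators have degree $1$ and $\coh^*(\Fla)$ is commutative, we may assume
\begin{equation}\label{E:hom}
\ell(v)-\ell(u)+2\he(d)=2,\qquad d\ne0 .
\end{equation}
A pair of positive roots $p=(\alpha,\beta)$ is a {\em chain} if $u\to us_\alpha\to us_\alpha s_\beta=v$ are covers whose degrees add up to $d$. There are finitely many chains. Define an alternating form on $Q^\vee\otimes\mathbb R$ by
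\[ \Omega(y,z)=\langle\lambda,y\rangle\langle\mu,z\rangle-\langle\mu,y\rangle\langle\lambda,z\rangle, \]
and write $\Omega(p)=\Omega(\alpha^\vee,\beta^\vee)$. Then $C$ is the sum of $\Omega(p)$ over all chains.

We enlarge the range of summation to the set
\[ F=\{p=(\alpha,\beta):\ \alpha,\beta>0,\quad us_\alpha s_\beta=v,\quad d\in\Z\alpha^\vee+\Z\beta^\vee,\quad\Omega(p)\ne0\}, \]
which contains every chain that contributes to $C$. For $p\in F$ there are unique integers $k_1,k_2$ with $d=k_1\alpha^\vee+k_2\beta^\vee$. They satisfy
\begin{equation}\label{E:cramer}
k_1\Omega(p)=\Omega(d,\beta^\vee),\qquad k_2\Omega(p)=\Omega(\alpha^\vee,d).
\end{equation}
We attach to $p$ the signs of two odd integers:
\[ a(p)=\sgn\bigl(2k_1+\sgn(u\alpha)\bigr),\qquad b(p)=\sgn\bigl(2k_2-\sgn(v\beta)\bigr). \]

\begin{lemma}\label{L:signs}
For $p\in F$, the sum $a(p)+b(p)$ is $2$ if $p$ is a chain, and $0$ otherwise.
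\end{lemma}

\begin{proof}
Put $\chi_1=\chi(u,\alpha)$ and $\chi_2=\chi(us_\alpha,\beta)$. Then $a(p)=1$ means $k_1\ge\chi_1$. Since $us_\alpha\beta=-v\beta$, likewise $b(p)=1$ means $k_2\ge\chi_2$. If both inequalities failed we would have $k_1,k_2\le0$, which contradicts $\he(d)>0$. For a chain both hold, with equality. Conversely, suppose that both hold. By \eqref{E:hom},
\[ 2=\bigl(\ell(us_\alpha)-\ell(u)+2k_1\he(\alpha^\vee)\bigr)+\bigl(\ell(v)-\ell(us_\alpha)+2k_2\he(\beta^\vee)\bigr). \]
By \eqref{E:step} each bracket is at least $1$, hence equal to $1$. Therefore $k_1=\chi_1$, $k_2=\chi_2$, and both steps are covers.
\end{proof}

\subsection{The Hurwitz move}
Define
\[ \tau(\alpha,\beta)=(\beta,\ \eta\,s_\beta\alpha),\qquad\text{where }\eta=\sgn(s_\beta\alpha). \]
This permutes the pairs of positive roots, with inverse $(\alpha,\beta)\mapsto(\pm s_\alpha\beta,\alpha)$. It preserves the product $s_\alpha s_\beta$. Since $s_\beta\alpha^\vee\in\alpha^\vee+\Z\beta^\vee$, it also preserves the lattice $\Z\alpha^\vee+\Z\beta^\vee$, and $\Omega(\tau p)=-\eta\,\Omega(p)$. Hence $\tau$ permutes $F$.

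\begin{lemma}\label{L:move}
For $p\in F$ put $\varphi(p)=b(p)\Omega(p)$. Then $\varphi(\tau p)=-a(p)\Omega(p)$.
\end{lemma}

\begin{proof}
The second coordinate of $d$ in the basis $\beta^\vee,\ \eta s_\beta\alpha^\vee$ is $\eta k_1$. Also $v(\eta s_\beta\alpha)=\eta\,us_\alpha\alpha=-\eta\,u\alpha$. Thus $b(\tau p)=\eta\,a(p)$. Multiply this by $\Omega(\tau p)=-\eta\,\Omega(p)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:comm}]
The two lemmas give
\begin{equation}\label{E:tele}
2C=\sum_{p\in F}\bigl(a(p)+b(p)\bigr)\Omega(p)=\sum_{p\in F}\bigl(\varphi(p)-\varphi(\tau p)\bigr),
\end{equation}
where only finitely many terms are nonzero. Every finite orbit of $\tau$ contributes $0$.

Assume that $d\notin\Z c$, and consider an infinite orbit. Along it, the number $|\Omega(p)|$ and the plane $V$ spanned by $\alpha^\vee,\beta^\vee$ are constant. Since $\alpha$ determines $\beta$, the coroots $\alpha^\vee$ in the orbit are distinct. Write them as $\gamma^\vee+Nc$, as in \eqref{E:coroot}. There are finitely many choices of $\gamma$, so $N\to\infty$ at both ends of the orbit. For the same reason two of these coroots share their $\gamma$, so $c\in V$. The vectors $c,d\in V$ are not proportional, because $c$ is primitive in $Q^\vee$. As $\Omega$ is nonzero on $V$, it follows that $\Omega(c,d)\ne0$. By \eqref{E:cramer},
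\[ k_2\Omega(p)=\Omega(\gamma^\vee,d)+N\,\Omega(c,d), \]
and for large $N$ this has the sign of $\Omega(c,d)$. Then $k_2\ne0$, so $b(p)=\sgn(k_2)$ and
\[ \varphi(p)=|\Omega(p)|\,\sgn\Omega(c,d). \]
Thus $\varphi$ takes the same constant value near both ends of the orbit, and its contribution to \eqref{E:tele} telescopes to $0$. This proves that $C=0$ for $d\notin\Z c$.

Finally, let $d\in\Z c$ and $\lambda,\mu\in P_0$. Then $\Omega(\,\cdot\,,d)=0$. For any $p\in F$, \eqref{E:cramer} would give $k_1=k_2=0$, contrary to $d\ne0$. Hence $F$ is empty and $C=0$.
\end{proof}

\section{The periodic Toda lattice: proof of Theorem \ref{T:toda}}\label{s:toda}

We now lift the operators to a polynomial ring, where the integrals of motion appear as preimages of the $W$-invariants. For finite root systems and $\hbar=0$, the map $\psi$ below is the one in \cite[Lemma 1.4 and Proposition 2.1]{Ma05}, which goes back in type $A$ to \cite{FGP}. The role of the invariants is modeled on that of the equivariant parameters in \cite{GK,Kim}.

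\subsection{The operators on polynomials}
Let $S=\Sym(P_0\otimes\Q)$, identified with $\Q[\omega_1,\ldots,\omega_n]$ by $\mu_i=\omega_i$. The group $W_\af$ acts on $S$ through $W$. We let $D_j$ act on $S$ by $(1-s_j)/\alpha_j$. These operators are $S^W$-linear. They satisfy \eqref{E:leib} for $\lambda\in P_0$, and the rule for products stated after it. (By \cite[\S11.1]{Ku} both rules hold on the symmetric algebra of all affine weights. One obtains $S$ by restricting to weights which vanish on $c$ and setting the imaginary root equal to $0$.)

Hence \eqref{E:bgg} defines $S^W$-linear operators $\Lambda_\lambda$ on $S[q]$, for $\lambda\in P_0$. By \eqref{E:leib}, the natural map $S\to\coh^*_\af(G/B)\otimes\Q$ commutes with each $D_j$, and so with each $\Lambda_\lambda$.

\begin{lemma}\label{L:lift}
The operators $\Lambda_\lambda$, $\lambda\in P_0$, commute on $S[q]$.
\end{lemma}

\begin{proof}
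Moving $\lambda$ through a reduced word for $s_\alpha$ by \eqref{E:leib}, we get
\[ [\lambda,D_{s_\alpha}]=\langle\lambda,\alpha^\vee\rangle\,\alpha D_{s_\alpha}+(\text{an integer combination of the }D_w). \]
When $[\Lambda_\mu,\Lambda_\lambda]$ is expanded by \eqref{E:bgg}, the terms $\langle\lambda,\alpha^\vee\rangle\langle\mu,\alpha^\vee\rangle\alpha D_{s_\alpha}$ cancel. So the coefficient of each $q^d$ is an integer combination of the $D_w$, and it is the same combination on $S$ as on $\coh^*(\Fla)$. On the latter it acts as zero, by Theorem \ref{T:comm}. But there the $D_w$ are linearly independent, since $D_w(\varepsilon_y)$ has constant term $\delta_{wy}$.
\end{proof}

\subsection{The integrals of motion}
Let $\cA$ be the $\Q[\hbar]$-algebra generated by commuting elements $q_0,\ldots,q_n$ and commuting elements $x_1,\ldots,x_n$, subject to
\[ x_i\,q^d=q^d\bigl(x_i+\hbar\langle\mu_i,d\rangle\bigr). \]
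It is graded by $\deg x_i=\deg\hbar=1$ and $\deg q_j=2$. Take $f_1=\sum_{i,j=1}^n(\alpha_i^\vee|\alpha_j^\vee)\mu_i\mu_j$, where $(\cdot|\cdot)$ is the invariant form with $(\theta|\theta)=2$. The Hamiltonian of the dual periodic quantum Toda lattice is
\[ \cH=f_1(x)-(\theta^\vee|\theta^\vee)q_0-\sum_{i=1}^n(\alpha_i^\vee|\alpha_i^\vee)q_i\ \in\cA . \]

\begin{prop}\label{P:int}
For $1\le k\le n$ there is a unique homogeneous $\cH_k\in\cA$ which commutes with $\cH$ and equals $f_k(x)$ modulo $q_0,\ldots,q_n$. The $\cH_k$ commute pairwise.
\end{prop}

The $\cH_k$ are the quantum integrals of motion. They are the homogenized forms of those in \cite{GW,Et,Ma16} and \cite[\S11]{MM}. The integrals of motion in Theorem \ref{T:toda} are their classical limits $H_k=\cH_k|_{\hbar=0}\in\Q[q][x]$.

\begin{proof}
Define $E_i$ on $S[q,\hbar]$ by $E_i(q^d\xi)=\langle\mu_i,d\rangle q^d\xi$ for $\xi\in S[\hbar]$. By \eqref{E:bgg}, $[E_i,\Lambda_{\mu_j}]$ is symmetric in $i$ and $j$. Together with Lemma \ref{L:lift}, this shows that $x_i\mapsto\hbar E_i+\Lambda_{\mu_i}$ makes $S[q,\hbar]$ a graded $\cA$-module. Consider the $\Q[q,\hbar]$-linear map
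\[ \psi:\cA\to S[q,\hbar],\qquad\psi(A)=A(1). \]
It sends a monomial in the $x_i$ to the same monomial in the $\mu_i$, plus terms which have lower degree in $S$ and vanish at $q=0$. So $\psi$ is bijective, and $\cH_k:=\psi^{-1}(f_k)$ is homogeneous and equals $f_k(x)$ modulo the $q_j$. The action of $\cA$ is $S^W$-linear, hence $\psi(\cH_j\cH_k)=f_jf_k=\psi(\cH_k\cH_j)$. Thus the $\cH_k$ commute. By \eqref{E:bgg} we have $\psi(x_ix_j)=\mu_i\mu_j+\delta_{ij}q_i+m_im_jq_0$, which gives $\cH_1=\cH$. This proves existence.

For uniqueness, suppose that two solutions differ by $\sum_{d\ne0}q^dg_d(x,\hbar)\neq0$. Choose $d$ of least height with $g_d\ne0$, and put $\bar d=(\langle\mu_i,d\rangle)_{1\le i\le n}$. The coefficient of $q^d$ in the commutator with $\cH$ is
\[ \bigl(f_1(x+\hbar\bar d)-f_1(x)\bigr)g_d=0 . \]
Since $f_1$ is nondegenerate, $\bar d=0$, so $d$ is a positive multiple of $c$. This is impossible by degree: the Coxeter number $h$ and the dual Coxeter number $h^\vee=\he(c)$ satisfy $\deg f_k\le h<2h^\vee=\deg q^c$.
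\end{proof}

\begin{proof}[Proof of Theorem \ref{T:toda}]
Setting $\hbar=0$ in $\psi$ gives a bijection $\psi_0:\Q[q][x]\to S[q]$ with
\[ \psi_0(x_iA)=\Lambda_{\mu_i}\psi_0(A),\qquad\psi_0(AH_k)=f_k\,\psi_0(A). \]
By Borel's theorem it induces an isomorphism of graded $\Q[q]$-modules
\[ \Q[q][x]/\langle H_1,\ldots,H_n\rangle\ \simeq\ S[q]/\langle f_1,\ldots,f_n\rangle=\coh^*(G/B)\otimes\Q[q]. \]
It sends $1$ to $1$ and $x_i$ to $\sigma_i$, and it turns multiplication by $x_i$ into $\iota^*\Lambda_{\mu_i}\e_1^*$. Transporting the product from the left side gives both the algebra and its presentation.

It remains to set $q_0=0$. Then only roots of $G$ survive in the sum \eqref{E:rule}. Moreover $\iota^*\varepsilon_w$ is $\sigma_w$ for $w\in W$, and $0$ otherwise. Thus, modulo $q_0$, the product of $\sigma_i$ and $\sigma_u$ is
\[ \sigma_i\cdot\sigma_u+\sum\langle\omega_i,\alpha^\vee\rangle q^{\alpha^\vee}\sigma_{us_\alpha}, \]
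summed over the positive roots of $G$ with $\ell(us_\alpha)=\ell(u)+1-2\he(\alpha^\vee)$. By the quantum Chevalley formula \cite{FW} this is also their product in $\QH^*(G/B)$. Since the $\sigma_i$ generate, the two algebras agree.
\end{proof}

\section{Examples}

We illustrate the sum \eqref{E:tele} with one finite and one infinite orbit.

\begin{example}
Take $G=\SL_3(\C)$, $u=s_1s_2$, $v=1$, $d=\theta^\vee$ and $(\lambda,\mu)=(\lambda_1,\lambda_2)$. The move $\tau$ permutes the following rows cyclically.
\[
\begin{array}{c|c|c|r|r}
p&(k_1,k_2)&(a,b)&\Omega&\varphi\\ \hline
(\alpha_2,\alpha_1)&(1,1)&(+,+)&-1&-1\\
(\alpha_1,\theta)&(0,1)&(+,+)&1&1\\
(\theta,\alpha_2)&(1,0)&(+,-)&1&-1
\end{array}
\]
The first two rows are the chains through $s_1$ and $s_1s_2s_1$, and they cancel. The third row is not a chain, but it closes the orbit.
\end{example}

\begin{example}
Take $G=\SL_2(\C)$, $u=s_0s_1$, $v=1$, $d=c$ and $(\lambda,\mu)=(\lambda_1,\lambda_0)$. The only chain is $(\alpha_1,\alpha_0)$, and its orbit is infinite:
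\[ \cdots\mapsto(\alpha_0+2\alpha_1,\alpha_1)\mapsto(\alpha_1,\alpha_0)\mapsto(\alpha_0,2\alpha_0+\alpha_1)\mapsto\cdots . \]
Here $\varphi=1$ up to and including the chain, and $\varphi=-1$ after it. The two ends differ, and $C=1$. This is the example of \cite[Remark 7.3]{MM}, which shows that the congruence in Theorem \ref{T:main}(a) is not an equality in general.
\end{example}

\begin{thebibliography}{99}

\bibitem{BFP} F.~Brenti, S.~Fomin and A.~Postnikov, {\em Mixed Bruhat operators and Yang--Baxter equations for Weyl groups}, Internat. Math. Res. Notices (1999), no.~8, 419--441.

\bibitem{BM} A.~S.~Buch and L.~C.~Mihalcea, {\em Curve neighborhoods of Schubert varieties}, J. Differential Geom. {\bf 99} (2015), 255--283.

\bibitem{Et} P.~Etingof, {\em Whittaker functions on quantum groups and $q$-deformed Toda operators}, Amer. Math. Soc. Transl. Ser.~2 {\bf 194} (1999), 9--25.

\bibitem{FGP} S.~Fomin, S.~Gelfand and A.~Postnikov, {\em Quantum Schubert polynomials}, J. Amer. Math. Soc. {\bf 10} (1997), 565--596.

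\bibitem{FP} W.~Fulton and R.~Pandharipande, {\em Notes on stable maps and quantum cohomology}, Proc. Sympos. Pure Math. {\bf 62}, Part 2 (1997), 45--96.

\bibitem{FW} W.~Fulton and C.~Woodward, {\em On the quantum product of Schubert classes}, J. Algebraic Geom. {\bf 13} (2004), 641--661.

\bibitem{GK} A.~Givental and B.~Kim, {\em Quantum cohomology of flag manifolds and Toda lattices}, Comm. Math. Phys. {\bf 168} (1995), 609--641.

\bibitem{GW} R.~Goodman and N.~R.~Wallach, {\em Classical and quantum-mechanical systems of Toda lattice type. I}, Comm. Math. Phys. {\bf 83} (1982), 355--386.

\bibitem{GO} M.~A.~Guest and T.~Otofuji, {\em Quantum cohomology and the periodic Toda lattice}, Comm. Math. Phys. {\bf 217} (2001), 475--487.

\bibitem{Kim} B.~Kim, {\em Quantum cohomology of flag manifolds $G/B$ and quantum Toda lattices}, Ann. of Math. {\bf 149} (1999), 129--148.

\bibitem{KK} B.~Kostant and S.~Kumar, {\em The nil Hecke ring and cohomology of $G/P$ for a Kac--Moody group $G$}, Adv. Math. {\bf 62} (1986), 187--237.

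\bibitem{Ku} S.~Kumar, {\em Kac--Moody groups, their flag varieties and representation theory}, Progr. Math. 204, Birkh\"auser, 2002.

\bibitem{Ma04} A.-L.~Mare, {\em Quantum cohomology of the infinite-dimensional generalized flag manifolds}, Adv. Math. {\bf 185} (2004), 347--369.

\bibitem{Ma05} A.-L.~Mare, {\em The combinatorial quantum cohomology ring of $G/B$}, J. Algebraic Combin. {\bf 21} (2005), 331--349. Numbering as in arXiv:math/0301257.

\bibitem{Ma16} A.-L.~Mare, {\em On the complete integrability of the periodic quantum Toda lattice}, arXiv:1604.08726.

\bibitem{MM} A.-L.~Mare and L.~C.~Mihalcea, {\em An affine quantum cohomology ring for flag manifolds and the periodic Toda lattice}, Proc. Lond. Math. Soc. {\bf 116} (2018), 135--181. Numbering as in arXiv:1409.3587, version of May 2016.

\end{thebibliography}

\end{document}
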